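\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem*{PROPA}{Proposition \ref{prop:system}}
\newtheorem*{PROPB}{Proposition \ref{prop:parity}}
\newenvironment{claimproof}{\noindent\textsc{Proof of the Claim:}}{\hfill$\Diamond$\medskip}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\Prob{\mathbb{P}}

\begin{document}
\title[A near-quadratic bound for directed odd cycles]{A near-quadratic half-integral Erd\H{o}s-P\'osa theorem for directed odd cycles}
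\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a directed graph with no half-integral packing of $k$ directed odd cycles has a set of $k^2(\log k)^{O(1)}$ vertices meeting all directed odd cycles. A packing or such a set can be found by a fixed-parameter algorithm. This answers a question of Kawarabayashi, Kreutzer, Kwon, and Xie, who asked for a polynomial bound. It also improves the best known bound, $O(k^6)$, for directed cycles with no parity constraint. The proof does not use the directed grid theorem.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Erd\H{o}s and P\'osa~\cite{EP}, the cycles of an undirected graph with no $k$ disjoint cycles can be hit by $O(k\log k)$ vertices. For odd cycles no bound in terms of $k$ exists (see~\cite{Thomassen}), but Reed~\cite{Reed} showed that one exists if the cycles may overlap slightly. A family of subgraphs is a \emph{half-integral packing} if no vertex lies in more than two of its members.

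For directed cycles, the analogue of the Erd\H{o}s-P\'osa theorem is due to Reed, Robertson, Seymour, and Thomas~\cite{RRST}, and the first elementary bound to Hatzel et al.~\cite{HKMM}. A recent preprint of Campos et al.~\cite{CILNS} gives polynomial bounds, of degree more than $2\cdot 10^7$, both for this theorem and for the directed grid theorem of Kawarabayashi and Kreutzer~\cite{KK}. Small exponents are known for relaxed packings. Masa\v{r}\'{\i}k et al.~\cite{MMPRS} obtained the bound $O(k^6)$ for half-integral packings of directed cycles, and $O(k^4)$ when each vertex may be used four times. Directed odd cycles were treated by Kawarabayashi, Kreutzer, Kwon, and Xie, who also showed that half-integrality is necessary here.

\begin{theorem}[Kawarabayashi, Kreutzer, Kwon, and Xie~\cite{KKKX}]\label{thm:old}
For some function $f$, every directed graph with no half-integral packing of $k$ directed odd cycles has a set of at most $f(k)$ vertices meeting all directed odd cycles. For fixed $k$, a packing or such a set can be found in polynomial time.
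\end{theorem}

Their recurrence for $f(k)$ feeds $f(k-1)$ into the function of the directed grid theorem, so even a polynomial grid theorem makes it only doubly exponential. They asked whether $f$ can be a polynomial. A different induction may well extract a polynomial from~\cite{CILNS}, though one of enormous degree. We prove that the degree can be taken to be two, up to logarithmic factors.

\begin{theorem}\label{thm:main}
There is a function $f(k)=O(k^2\log^{210}k)$ such that, for every integer $k\ge2$, every directed graph $G$ has a half-integral packing of $k$ directed odd cycles or a set of at most $f(k)$ vertices meeting all directed odd cycles. One of the two can be found in time $g(k)\abs{V(G)}^{O(1)}$, where $g$ is a computable function.
\end{theorem}

We have not tried to optimize the power of the logarithm. The function $f$ cannot be smaller than $\Omega(k\log k)$; see Section~\ref{sec:discussion}. Simple reductions give the following.

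\begin{corollary}\label{cor:others}
Theorem~\ref{thm:main} also holds for directed cycles, for directed cycles meeting a prescribed vertex set, and for odd cycles in undirected graphs.
\end{corollary}

The first case improves both bounds of~\cite{MMPRS}. The other two give near-quadratic bounds in the half-integral theorems of Kawarabayashi et al.~\cite{KKKK} and of Reed~\cite{Reed}.

\medskip
We now outline the proof. From here on, walks, paths, and cycles in a directed graph are directed, and logarithms are to base $2$. A \emph{linkage} is a set of vertex-disjoint paths, and it is an \emph{$X$-linkage} if all their ends lie in $X$. A set $X\subseteq V(G)$ is \emph{well-linked} if for all $A,B\subseteq X$ with $\abs A=\abs B$ there is a linkage of $\abs A$ paths from $A$ to $B$. It is \emph{odd-linked} if, in addition, for every $S\subseteq V(G)$ with $\abs S<\abs X$, some strong component of $G-S$ contains an odd cycle and all but at most $\abs S$ vertices of $X$. An induction reduces Theorem~\ref{thm:main} to graphs with a large odd-linked set.

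In place of a cylindrical wall we use a family of closed walks that has been cut into pieces. Formally, a \emph{closed system} is a family $(W_v:v\in I)$ of walks, called \emph{pieces}, with a permutation $\sigma$ of $I$ such that there is an edge from the last vertex of $W_v$ to the first vertex of $W_{\sigma(v)}$ for every $v$. We write $j(v)$ for the first vertex of $W_v$. The system is \emph{half-integral} if every vertex of $G$ lies on at most two pieces. It is \emph{anchored in $X$} if there are two $X$-linkages whose paths can be assigned to the pieces, each path to at most one piece, so that every $j(v)$ lies on a path assigned to $W_v$. Its \emph{intersection graph} is the undirected graph on $I$ in which two pieces are adjacent if they share a vertex.

An undirected graph is an \emph{$h$-expander} if every set $S$ of at most half of its vertices has at least $h\abs S$ neighbours outside $S$. The first step of the proof does not involve parity.

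\begin{proposition}\label{prop:system}
Let $X$ be a well-linked set of size $t$, where $t$ is sufficiently large. Then there is a half-integral closed system, anchored in $X$, that has at least $\sqrt t/\log^7t$ pieces and whose intersection graph is a $(\log t)^{-6}$-expander.
\end{proposition}

If every two $X$-linkages intersect sparsely, we find the system by random sampling. If two of them intersect densely, we must close them up without using a vertex three times. Each can be closed up separately. If neither resulting system contains a large expander, then both fall apart into small clusters. We keep the middle parts of the paths in a few random clusters, and we send a fractional return flow through the other clusters. This flow avoids every vertex where two kept paths meet, so it can be rounded with no loss in congestion. This is the main new step, and it is carried out in Section~\ref{sec:system}.

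In Section~\ref{sec:parity} we turn the system into odd cycles, losing only logarithmic factors.

\begin{proposition}\label{prop:parity}
There is a constant $c>0$ with the following property. Let $0<h\le1$, and suppose that $G$ has a half-integral closed system with $n\ge2$ pieces that is anchored in an odd-linked set and whose intersection graph is an $h$-expander. Then $G$ has a half-integral packing of $\lfloor cn(h/\log n)^{14}\rfloor$ odd cycles.
\end{proposition}

Several ingredients come from earlier work. The distinction between sparse and dense pairs of linkages goes back to Reed and Wood~\cite{RW}. In directed graphs it was used, together with linkages running backwards, in~\cite{MMPRS,MPRS,CLNS}; the last of these obtains half-integral brambles of size $k$ from directed tree-width $O(k^{96}\log^{23}k)$. Our sampling relies on the cut-matching game of Khandekar, Rao, and Vazirani~\cite{KRV}, whose directed version is due to Louis~\cite{Louis}. From~\cite{KKKX} we take the plan of Section~\ref{sec:parity}: find odd walks in the double cover, shorten them until they avoid most of a bipartite structure, and restore half-integrality by a second application of Menger's theorem.

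\section{Preliminaries}\label{sec:prelim}

A \emph{hitting set} of $G$ is a vertex set meeting all odd cycles. We write $\tau(G)$ for the minimum size of a hitting set and $\nu_2(G)$ for the maximum size of a half-integral packing of odd cycles. As in~\cite{KKKX}, a packing is an indexed family, so a cycle may appear twice; doubling $k$ gives distinct cycles. Every closed walk of odd length contains an odd cycle.

The \emph{double cover} $\widetilde G$ has vertex set $V(G)\times\mathbb Z_2$ and an edge from $(x,i)$ to $(y,i+1)$ for each edge $(x,y)$ of $G$ and each $i$. Walks in $\widetilde G$ project to walks in $G$. A linkage in $\widetilde G$ projects to a family of walks in which no vertex lies on more than two members.

\subsection{Well-linked sets}
For $T\subseteq V(G)$, let $\cB(T)$ be the set of strongly connected subgraphs of $G$ that contain an odd cycle and more than half of the vertices of $T$. Any two of them intersect. A \emph{cover} of $\cB(T)$ is a vertex set meeting all its members. The next lemma is a standard argument about brambles; see~\cite{ReedDTW}.

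\begin{lemma}\label{lem:cover}
Every minimum cover $X$ of $\cB(T)$ is odd-linked.
\end{lemma}
\begin{proof}
Let $A,B\subseteq X$ with $\abs A=\abs B$, and suppose that a set $S$ with $\abs S<\abs A$ meets all paths from $A$ to $B$. Neither $(X\setminus A)\cup S$ nor $(X\setminus B)\cup S$ is a cover. Hence two members of $\cB(T)$ avoid $S$ and meet $A$ and $B$, respectively. Their union is strongly connected, which is a contradiction. By Menger's theorem, $X$ is well-linked.

Now let $\abs S<\abs X$. Some member of $\cB(T)$ avoids $S$, and all such members lie in one strong component $H$ of $G-S$. Thus $H$ contains an odd cycle, and $S\cup(X\cap V(H))$ is a cover. It follows that $\abs{X\setminus V(H)}\le\abs S$.
\end{proof}

\subsection{Expanders}
We use two published results.

\begin{theorem}[Olesker-Taylor and Zanetti~\cite{OTZ}]\label{thm:OTZ}
Let $H$ be an $h$-expander on $n\ge2$ vertices. There is a symmetric stochastic matrix, with diagonal entries at least $1/2$ and with non-zero off-diagonal entries only on edges of $H$, whose second largest eigenvalue is at most $1-\Omega(h^2/\log n)$.
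\end{theorem}

\begin{theorem}[see~\cite{MSS}]\label{thm:cubic}
There is $\delta>0$ such that for every sufficiently large even $n$, some cubic bipartite multigraph on $n$ vertices is a $\delta$-expander.
\end{theorem}

\begin{lemma}\label{lem:cluster}
Let $H$ be a graph on $n$ vertices in which no subgraph with more than $s$ vertices is an $h$-expander. Then we can delete at most $hn\log n$ vertices so that every remaining component has at most $s$ vertices.
\end{lemma}
\begin{proof}
While a component has more than $s$ vertices, choose a set $S$ of at most half of its vertices that has fewer than $h\abs S$ outside neighbours, and delete these neighbours. A vertex belongs to $S$ at most $\log n$ times, since its component halves each time.
\end{proof}

The nested matchings in the next proof are due to Pyber~\cite{Pyber}.

\begin{lemma}\label{lem:regular}
Let $H$ be a bipartite graph with at most $N$ vertices and minimum degree at least $d$, where $d$ is a positive integer. For some $D\ge d/\log N$, it has a subgraph that is a $1/(8\log N)$-expander and has all degrees between $D/8$ and $D$.
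\end{lemma}
\begin{proof}
Let $A_0$ be a largest side of $H$. For $i=1,\dots,d$, choose a minimal non-empty set $A_i\subseteq A_{i-1}$ having at most $\abs{A_i}$ neighbours in $H-(M_1\cup\dots\cup M_{i-1})$. This graph has no isolated vertex. By minimality and Hall's theorem, it has a perfect matching $M_i$ between $A_i$ and its neighbourhood. The matchings $M_i$ are edge-disjoint and have nested vertex sets. Some $D\ge d/\log N$ of them have sizes differing by factors less than $2$. If their union has $m$ vertices, then it has more than $Dm/4$ edges and maximum degree at most $D$.

Apply two operations to this union for as long as possible. The first deletes a vertex of degree less than $D/8$. The second takes a set $S$ of at most half of the vertices of a component, with fewer than $D\abs S/(8\log N)$ edges leaving $S$, and deletes these edges. Each kind of operation removes at most $Dm/8$ edges in total. So some component survives, and it is the required subgraph.
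\end{proof}

\subsection{Routes in closed systems}
Let $(W_v:v\in I)$ be a closed system. We identify a piece with its index. The \emph{trace} of $K\subseteq I$ is the subgraph formed by the pieces in $K$ and the edges joining $W_v$ to $W_{\sigma(v)}$ whenever $v,\sigma(v)\in K$. A \emph{route} from $a$ to $b$ is a set $K\subseteq I$, containing $a$ and $b$, whose trace has a walk from $j(a)$ to $j(b)$. To \emph{follow} a route is to traverse such a walk.

The intersection graph ignores the order in which a piece meets other pieces. The next lemma shows that this does no harm when the system is closed.

\begin{lemma}\label{lem:routes}
Suppose that a closed system has $n\ge2$ pieces and that its intersection graph is an $h$-expander, where $h\le1$. Then there are a positive integer $\ell=O(h^{-2}\log^2n)$ and, for all $a,b\in I$, a random route $\rho(a,b)$ from $a$ to $b$ with at most $\ell$ pieces, such that
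\[\sum_{a,b\in I}\Prob\bigl(w\in\rho(a,b)\bigr)\le\ell n\qquad\text{for every }w\in I.\]
\end{lemma}
\begin{proof}
Let $A$ be the matrix from Theorem~\ref{thm:OTZ}. Consider the Markov chain that, in state $u$, chooses $v$ with probability $A(u,v)$ and moves to $\sigma(v)$. The set $\{u,v,\sigma(v)\}$ is a route from $u$ to $\sigma(v)$: follow $W_u$ to a vertex of $W_v$, and then follow $W_v$ to its end.

The transition matrix is $A$ times a permutation matrix. So it is doubly stochastic, and it has norm at most $1-\Omega(h^2/\log n)$ on vectors with sum zero. Hence, for some $m=O(h^{-2}\log^2n)$, all $m$-step transition probabilities are at least $1/(2n)$. Let $\rho(a,b)$ consist of the at most $2m+1$ pieces encountered in $m$ steps from $a$, conditioned on ending at $b$.

For uniform $a$ and $b$, a trajectory is at most twice as likely as it is for the unconditioned chain with uniform start. In that chain every piece encountered is uniformly distributed. So we can take $\ell=4m+2$.
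\end{proof}

\section{Closed systems from well-linked sets}\label{sec:system}

\begin{PROPA}
Let $X$ be a well-linked set of size $t$, where $t$ is sufficiently large. Then there is a half-integral closed system, anchored in $X$, that has at least $\sqrt t/\log^7t$ pieces and whose intersection graph is a $(\log t)^{-6}$-expander.
\end{PROPA}

In this section, asymptotic notation refers to $t\to\infty$, and we set
\[\lambda=\log t,\qquad s=\lfloor\sqrt t/\lambda^7\rfloor,\qquad p=\lambda^{-5},\qquad d=\lceil s\lambda^9\rceil.\]

A closed system can be restricted to any non-empty $I'\subseteq I$: extend each piece $v\in I'$ by the pieces $\sigma(v),\sigma^2(v),\dots$, stopping just before the next member of $I'$. This preserves half-integrality, anchoring, and all intersections within $I'$. An anchored system has at most $2t$ pieces. So if the proposition fails for $X$, then Lemma~\ref{lem:cluster} gives the following.
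\begin{itemize}
\item[($\ast$)] From the intersection graph of any half-integral closed system with $n$ pieces that is anchored in $X$, we can delete at most $2pn$ vertices so that every remaining component has at most $s$ vertices.
\end{itemize}
We will derive a contradiction from $(\ast)$. We first show that it forces linkages to intersect sparsely.

\begin{lemma}\label{lem:dense}
Assume $(\ast)$. Let $\cP$ and $\cQ$ be $X$-linkages in which every path has an edge. Then at most $2dt$ pairs in $\cP\times\cQ$ intersect.
\end{lemma}
\begin{proof}
Suppose not. The bipartite intersection graph between $\cP$ and $\cQ$ has at most $2t$ vertices, so it has a subgraph of minimum degree at least $d$. Let $F$ and $D$ be obtained from this subgraph by Lemma~\ref{lem:regular}. Then $F$ is an $\Omega(1/\lambda)$-expander with degrees between $D/8$ and $D$, and $pD\ge s\lambda^3/2$. Discard the paths that are not vertices of $F$, regard $V(F)$ as the disjoint union of $\cP$ and $\cQ$, and let $n=\abs{V(F)}$.

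Take a linkage from the last vertices of the paths of $\cP$ to their first vertices. For $v\in\cP$, let $W_v$ be $v$ followed by the path of this linkage that starts at the end of $v$, with the final vertex omitted. These walks form a half-integral closed system $\cW_\cP$ anchored in $X$. Define $\cW_\cQ$ in the same way. The union of the two is a closed system indexed by $V(F)$, in which every vertex of $G$ lies on at most four pieces. Its intersection graph contains $F$, so Lemma~\ref{lem:routes} gives random routes $\rho$ in it with $\ell=O(\lambda^4)$. Note that $p\ell=o(1)$.

Apply $(\ast)$ to $\cW_\cP$ and $\cW_\cQ$ separately. Let $Z$ be the set of all deleted pieces, so that $\abs Z\le2pn$, and call the remaining components \emph{clusters}.

For each edge $uv$ of $F$, fix a common vertex $c(uv)$ of the paths $u$ and $v$. Distinct edges at $v$ give distinct vertices, since the neighbours of $v$ belong to one linkage. Order the edges at $v$ by the positions of these vertices on $v$. Call the first $\lfloor D/100\rfloor$ of them \emph{early at $v$} and the last $\lfloor D/100\rfloor$ \emph{late at $v$}. Let $M_v$ be the shortest subpath of $v$ containing the vertices $c(uv)$ of all other edges at $v$. An edge is \emph{central} if it has no end in $Z$ and is neither early nor late at either end. The number of central edges is at least
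\[nD/16-nD/50-2pnD\ge nD/25.\]

Choose each cluster independently with probability $p$, and let $Y\subseteq V(F)$ be the union of the chosen clusters. Clusters have size at most $s$, and $pD/s\ge\lambda^3/2$. By Chernoff's inequality and a union bound, we may fix $Y$ so that
\begin{itemize}
\item $pn/2\le\abs Y\le2pn$,
\item every vertex of $F$ has at most $2pD$ neighbours in $Y$, and
\item every vertex of $F$ with $e$ central edges has at least $pe-pD/1000$ central edges to $Y$.
\end{itemize}
Summing the last inequality over $\cQ$ shows that at least $pnD(1/25-1/1000)$ central edges meet $Y\cap\cP$. Summing it over $Y\cap\cP$ then shows that
\begin{equation}\label{eq:central}
\text{at least $p^2nD/30$ central edges have both ends in $Y$.}
\end{equation}

Form a directed graph $G'$ from $G$ as follows. For each $u\in Y$, add a vertex $m_u$, an edge to $m_u$ from the vertex preceding $M_u$ on $u$, and an edge from $m_u$ to the vertex following $M_u$ on $u$. Give $m_u$ capacity $1$, and give $x\in V(G)$ capacity $2-\abs{\{u\in Y:x\in V(M_u)\}}$.

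\begin{claim}\label{claim:circulation}
There is a circulation in $G'$ that respects the vertex capacities and sends a total of $(1-o(1))\abs Y$ through the vertices $m_u$.
\end{claim}
\begin{claimproof}
For $u,v\in Y$, define a random \emph{return path} from $m_u$ to $m_v$ as follows. Choose uniformly an edge $uu'$ that is late at $u$ and an edge $vv'$ that is early at $v$, and let $K=\{u'\}\cup\rho(\sigma(u'),v')$. Go from $m_u$ along $u$ to $c(uu')$, then within the trace of $K$ to $c(vv')$, and then along $v$ to $m_v$. Shorten this walk so that no vertex of $G$ is repeated. The return path \emph{fails} if $K$ meets $Y\cup Z$.

Let $u$ and $v$ be independent and uniform in $Y$. Then $u'$ and $v'$ are independent, and each takes any given value with probability at most
\[\frac{2pD}{\lfloor D/100\rfloor\abs Y}=O(1/n).\]
By Lemma~\ref{lem:routes}, any given piece lies in $K$ with probability $O(\ell/n)$. In particular, the probability of failure is $O(p\ell)=o(1)$.

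Take return paths from $m_u$ to $m_v$ and from $m_v$ to $m_u$. If neither fails, send one unit around the closed walk that they form; otherwise send nothing. Our circulation is $\abs Y/2$ times the expectation of this one. It sends at most $1$ through each $m_u$, and $(1-o(1))\abs Y$ through these vertices in total.

Consider $x\in V(G)$. Each path $u\in Y$ that contains $x$ outside $M_u$ contributes at most $1$ to the flow through $x$, by way of the beginnings or the ends of return paths. The parts of return paths in the traces of the sets $K$ contribute at most $4\abs Y\cdot O(\ell/n)\le1$. So the capacity of $x$ is respected if $x$ lies on at most one path of $Y$.

Otherwise $x$ lies on one path of $Y\cap\cP$ and one path of $Y\cap\cQ$. Since $Y$ is a union of clusters, every piece of $\cW_\cP$ or $\cW_\cQ$ through $x$ then belongs to $Y\cup Z$. Hence the traces contribute nothing at $x$, and the capacity is again respected.
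\end{claimproof}

By the integrality of network flows, there is an integral circulation that respects the capacities and passes through $m_u$ for all $u$ in a set $Y'\subseteq Y$ with $\abs{Y\setminus Y'}=o(pn)$. Decompose it into cycles, discard those containing no $m_u$, and replace each $m_u$ by $M_u$. The resulting closed walks visit each vertex of $G$ at most twice in total. Cutting them just before each $M_u$ gives a half-integral closed system indexed by $Y'$. The linkages $\cP$ and $\cQ$ show that it is anchored in $X$.

Its intersection graph contains all central edges within $Y'$. Apply $(\ast)$ to it. We find that the graph of central edges within $Y$ has only components of size at most $s$ after $o(pn)$ vertices are deleted. So this graph has at most $o(pn)\cdot2pD+2pn\cdot s=o(p^2nD)$ edges, contrary to~\eqref{eq:central}.
\end{proof}

The next lemma is the cut-matching game~\cite{KRV,Louis}. We include the proof of the form that we need.

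\begin{lemma}\label{lem:mixing}
Let $X'\subseteq X$ have even size $m\ge t-1$. There are $O(\lambda^2)$ $X$-linkages in which every path has an edge, and for all $x,y\in X'$ a random walk $\omega(x,y)$ from $x$ to $y$ obtained by concatenating their paths, with the following property. If $x$ and $y$ are independent and uniform, then $\omega(x,y)$ uses any given path of any given one of the linkages with probability at most $1/m$.
\end{lemma}
\begin{proof}
In each round we split $X'$ into halves $A$ and $B$, and take linkages from $A$ to $B$ and from $B$ to $A$. They define a permutation $\pi$ of $X'$. In this round, a particle at $y$ stays with probability $1/2$ and otherwise travels along its path to $\pi(y)$.

Let $\xi_y(x)+1/m$ be the probability that a particle started at $x$ is currently at $y$. Then $\sum_y\xi_y=0$, and $\Phi=\sum_y\lVert\xi_y\rVert^2$ is initially at most $m$. A round replaces $\xi_{\pi(y)}$ by $(\xi_y+\xi_{\pi(y)})/2$, so it decreases $\Phi$ by $\frac14\sum_y\lVert\xi_y-\xi_{\pi(y)}\rVert^2$.

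To choose the halves, let $\varepsilon\in\{-1,1\}^{X'}$ be uniform and put $\alpha(y)=\langle\xi_y,\varepsilon\rangle$. The sum $\sum_y\alpha(y)^2$ has mean $\Phi$ and second moment at most $3\Phi^2$. By the Paley-Zygmund inequality, it is at least $\Phi/2$ with probability at least $1/12$. By Hoeffding's inequality, with probability $1-o(1)$ we have $(\alpha(y)-\alpha(z))^2\le8\ln m\cdot\lVert\xi_y-\xi_z\rVert^2$ for all $y,z$. Fix $\varepsilon$ with both properties, and split $X'$ at a median $\beta$ of $\alpha$. Since $\pi$ exchanges the halves and $\sum_y\alpha(y)=0$,
\[\sum_y\bigl(\alpha(y)-\alpha(\pi(y))\bigr)^2\ge2\sum_y(\alpha(y)-\beta)^2\ge2\sum_y\alpha(y)^2\ge\Phi.\]
So $\Phi$ decreases by at least $\Phi/(32\ln m)$.

After $O(\lambda^2)$ rounds we have $\Phi\le1/(4m^2)$, and every transition probability is at least $1/(2m)$. Let $\omega(x,y)$ be the walk of a particle started at $x$, conditioned on ending at $y$. An unconditioned particle with uniform start uses each path with probability $1/(2m)$, and the conditioning costs a factor of at most $2$.
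\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Suppose that the proposition fails, so that $(\ast)$ holds. Take $X'$ and $\omega$ as in Lemma~\ref{lem:mixing}. By Lemma~\ref{lem:dense}, two independent walks $\omega$ with uniform ends use intersecting paths with probability $O(\lambda^4d/t)$.

Let $H$ be a cubic bipartite $\delta$-expander on $4s$ vertices, given by Theorem~\ref{thm:cubic}. For each edge $e$ of $H$, choose $z_e\in X'$ uniformly and independently. For a vertex $u$ with edges $e_1,e_2,e_3$, let $B_u$ be the closed walk obtained by concatenating $\omega(z_{e_1},z_{e_2})$, $\omega(z_{e_2},z_{e_3})$, and $\omega(z_{e_3},z_{e_1})$, using fresh randomness for each. Walks $B_u$ belonging to the same side of $H$ are independent.

Discard $u$ if its three vertices $z_e$ are not distinct, or if a path used by $B_u$ meets a path used by $B_v$ for another $v$ on the same side. This happens with probability $O(1/t+s\lambda^4d/t)=O(1/\lambda)$. Fix an outcome in which $o(s)$ vertices are discarded.

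The remaining walks, with their last vertices omitted, form a closed system in which $\sigma$ is the identity. Pieces from the same side are disjoint. So the system is half-integral, and it is anchored in $X$ by two linkages of one-vertex paths. Its intersection graph contains the subgraph of $H$ induced by the remaining vertices.

By $(\ast)$, we can therefore delete $o(s)$ vertices from $H$ and leave only components of size at most $s$. Some union of these components has between $s$ and $2s$ vertices, and it has only $o(s)$ outside neighbours in $H$. This is a contradiction.
\end{proof}

\section{Odd cycles from closed systems}\label{sec:parity}

\begin{PROPB}
There is a constant $c>0$ with the following property. Let $0<h\le1$, and suppose that $G$ has a half-integral closed system with $n\ge2$ pieces that is anchored in an odd-linked set and whose intersection graph is an $h$-expander. Then $G$ has a half-integral packing of $\lfloor cn(h/\log n)^{14}\rfloor$ odd cycles.
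\end{PROPB}

\begin{proof}
Let $(W_v:v\in I)$ be the system, let $X$ be the odd-linked set, and take $\ell$ and $\rho$ from Lemma~\ref{lem:routes}. It suffices to show that $\nu_2(G)\ge k$ whenever $n\ge Ck\ell^7$, where $C$ is a sufficiently large absolute constant. All implicit constants below are independent of $C$. We set
\[\Delta=1000\ell^2\qquad\text{and}\qquad q=1000k\ell^2.\]

For $U\subseteq I$ and $a\in I$, let
\[\mu_U(a)=\Prob\bigl(\rho(a,z)\cap U\neq\emptyset\bigr)+\Prob\bigl(\rho(z,a)\cap U\neq\emptyset\bigr),\]
where $z\in I$ is uniform. This is monotone and subadditive in $U$, it equals $2$ if $a\in U$, and
\begin{equation}\label{eq:mu}
\sum_{a\in I}\mu_U(a)\le2\ell\abs U.
\end{equation}
Call $a$ \emph{$U$-good} if $\mu_U(a)<1/2$, and \emph{$U$-live} if both $a$ and $\sigma(a)$ are $U$-good. By~\eqref{eq:mu}, at most $8\ell\abs U$ pieces are not $U$-live, and these include all of $U$. If $a$ and $b$ are $U$-good, then $\rho(a,z)\cup\rho(z,b)$ avoids $U$ with positive probability. Thus
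\begin{itemize}
\item[($\ast\ast$)] from any $U$-good piece to any other there is a route that avoids $U$ and has at most $2\ell$ pieces.
\end{itemize}

Take a maximal family of disjoint subsets of $I$, each having at most $4\ell+3$ pieces and a trace that contains an odd cycle. If it has $k$ members, we are done, because the system is half-integral. So we may assume that its union $U_0$ has at most $8k\ell$ pieces. Let $I_0$ be the set of $U_0$-live pieces and let $U_1=I\setminus I_0$. Then $\abs{U_1}\le64k\ell^2$.

\begin{claim}\label{claim:bipartite}
The trace of $I_0$ has a proper colouring $\varphi$ with colours in $\mathbb Z_2$.
\end{claim}
\begin{claimproof}
Fix $r\in I_0$, and let $x$ lie on a piece in $I_0$. By $(\ast\ast)$, there are walks from $j(r)$ to $x$ and from $x$ to $j(r)$ in traces of at most $2\ell$ and $2\ell+1$ pieces outside $U_0$, respectively. By the maximality of our family, their lengths have the same parity; call it $\varphi(x)$. For an edge $(x,y)$ of the trace of $I_0$, the closed walk from $j(r)$ through $x$ and $y$ lies in the trace of at most $4\ell+3$ pieces outside $U_0$. So it is even, and $\varphi(x)\ne\varphi(y)$.
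\end{claimproof}

For $x$ in the trace of $I_0$, write $x^0=(x,\varphi(x))$ and $x^1=(x,\varphi(x)+1)$ for its two copies in $\widetilde G$. A walk in this trace has one lift with all superscripts $0$ and one with all superscripts $1$. Hence the projection of a walk from $x^0$ to $y^1$, followed by a walk from $y$ to $x$ in the trace of $I_0$, is an odd closed walk.

\begin{claim}\label{claim:oddpaths}
There is a linkage $\cR$ in $\widetilde G$ with at least $n/8$ paths from $\{j(v)^0:v\in I_0\}$ to $\{j(v)^1:v\in I_0\}$.
\end{claim}
\begin{claimproof}
Otherwise, by Menger's theorem, fewer than $n/8$ vertices meet all such paths. Let $S$ be their projection to $G$. As $n\le2\abs X$, some strong component $H$ of $G-S$ contains an odd cycle and all but at most $\abs S$ vertices of $X$. A path that avoids $S$ and has both ends in $H$ lies in $H$. So each of the two anchoring linkages has at most $2\abs S$ paths not contained in $H$. Since $4\abs S<n/2\le\abs{I_0}$, we have $j(v)\in V(H)$ for some $v\in I_0$. An odd closed walk through $j(v)$ in $H$ lifts to a walk from $j(v)^0$ to $j(v)^1$, a contradiction.
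\end{claimproof}

We next replace the paths of $\cR$ by walks that meet few pieces but can be entered and left in many ways.

\begin{claim}\label{claim:ears}
There are a set $U^*\supseteq U_1$ of $O(k\ell^6)$ pieces and, for $i=1,\dots,q$, a walk $D_i$ in $\widetilde G$ and sets $N_i^-,N_i^+\subseteq I_0$ of size $\Delta$, such that
\begin{enumerate}[\rm(i)]
\item every vertex of $\widetilde G$ lies on at most three of the walks $D_i$;
\item every piece that meets the projection of some $D_i$ belongs to $U^*$;
\item the sets $N_i^-$ are pairwise disjoint, and so are the sets $N_i^+$;
\item for all $a\in N_i^-$ and $b\in N_i^+$, the walk $D_i$ has a subwalk from some $x^0$ with $x$ on $W_a$ to some $y^1$ with $y$ on $W_b$.
\end{enumerate}
\end{claim}
\begin{claimproof}
We start with $U=U_1$ and perform $q$ rounds, each adding at most $10\ell\Delta$ pieces to $U$. Within a round, \emph{live} means $U$-live for the set $U$ at the start of that round. Throughout, $\abs U=O(k\ell^5)$, so only $O(k\ell^6)$ pieces are not live. Live pieces belong to $I_0$.

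In round $i$, choose a path of $\cR$ that has not been used before and runs from $j(v)^0$ to $j(v')^1$ with $v$ and $v'$ live. One exists, since each piece that is not live excludes at most two paths. Among the vertices of this path whose projections lie on live pieces, two consecutive ones have the form $x^0$ and $y^1$, in this order. Let $E_i$ be the subpath between them.

Starting from $y$, follow a live piece through $y$ to its end. Continue, by routes from $(\ast\ast)$, through the first vertices of $\Delta$ distinct live pieces. Stop as soon as the walk has met at least $\Delta$ live pieces; by half-integrality it has then met at most $\Delta+1$. Call this walk the \emph{forward extension}, and let $N_i^+$ consist of $\Delta$ live pieces that it meets. It lies in the trace of a set of at most $2\ell\Delta+1$ pieces outside $U$. Working backwards from $x$, construct in the same way a \emph{backward extension} ending at $x$, and a set $N_i^-$. Add to $U$ the two sets whose traces were used, and all live pieces that the extensions meet.

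Let $D_i$ consist of the backward extension lifted with superscript $0$, then $E_i$, and then the forward extension lifted with superscript $1$. Let $U^*$ be the set of pieces that are not $U$-live for the final $U$.

Property (iv) holds by construction. A piece that is not live never becomes live again, and all live pieces met by the projection of $D_i$ are added to $U$. This gives (ii) and (iii). The paths $E_i$ are disjoint, and extensions from different rounds lie in traces of disjoint sets. This gives (i).
\end{claimproof}

For each $i$ we now choose two random sets of pieces, called \emph{legs}. Each is the union of an \emph{inner part} and an \emph{outer part}. All choices, including those of the routes, are independent.
\begin{itemize}
\item For the \emph{out-leg}, choose $b\in N_i^+$ and $z,z'\in I$ uniformly. The inner part is $\{b\}\cup\rho(\sigma(b),z)$ and the outer part is $\rho(z,z')$.
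\item For the \emph{in-leg}, choose $a\in N_i^-$ and new $z,z'\in I$ uniformly. The inner part is $\rho(z,a)$ and the outer part is $\rho(z',z)$.
\end{itemize}
In both cases $z'$ is the \emph{tip} of the leg. Let $M$ be the union of all $2q$ inner parts, so that $\abs M=O(k\ell^3)$. A leg is \emph{sound} if it shares no piece with another leg, its inner part avoids $U_1$, its outer part avoids $U^*$, and its tip $z'$ satisfies $\mu_{U^*\cup M}(z')<1/4$.

\begin{claim}\label{claim:legs}
The legs can be chosen so that, for at least $q/2$ indices $i$, both legs are sound.
\end{claim}
\begin{claimproof}
By (iii) and Lemma~\ref{lem:routes}, the expected number of legs containing a given piece is at most
\[\frac{1+\ell}{\Delta}+\frac{\ell}{\Delta}+\frac{2q\ell}{n}\le\frac{4\ell}{\Delta}.\]
A leg has at most $3\ell$ pieces and is independent of the other legs. So it meets another leg with probability at most $12\ell^2/\Delta=0.012$. The expected number of legs meeting $U_1$ is at most $4\ell\abs{U_1}/\Delta\le k\ell$. An outer part meets $U^*$ with probability at most $\ell\abs{U^*}/n=O(1/C)$. Finally, the tips are uniform and independent of $M$. By~\eqref{eq:mu}, a tip therefore violates its condition with probability $O(\ell\cdot k\ell^6/n)=O(1/C)$. Hence the expected number of legs that are not sound is less than $q/2$.
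\end{claimproof}

Fix such a choice, and keep only the indices whose two legs are sound, together with these legs. All kept legs are subsets of $I_0$.

Consider a kept out-leg. The trace of its inner part contains an \emph{inner walk} from the vertex $y$ on $W_b$ given by (iv) to $j(z)$. The trace of its outer part contains a walk from $j(z)$ to $j(z')$. The last vertex of this second walk that lies on the inner walk is the \emph{port} of the leg, and the part strictly after the port is the \emph{tail}. We shorten the inner walk so that it ends at the port. For an in-leg we do the same with all directions reversed, so that the tail precedes the port and the inner walk leads from the port to the vertex $x$ on $W_a$ given by (iv). In either case, the tail of a leg is disjoint from its inner walk.

For each kept $i$, concatenate the inner walk of the in-leg lifted with superscript $0$, the subwalk of $D_i$ from (iv), and the inner walk of the out-leg lifted with superscript $1$. The kept legs are disjoint, so by (i) every vertex of $\widetilde G$ lies on at most five of the resulting walks. By Menger's theorem, their union contains a linkage $\cL$ with at least $q/10=100k\ell^2$ paths. Each of these runs from $x^0$ to $y^1$, where $x$ is the port of an in-leg and $y$ is the port of an out-leg. Assign two such legs to each path of $\cL$. No leg is assigned twice.

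We close up $k$ paths of $\cL$ one at a time, reserving a set $B_m$ of at most $4\ell$ pieces for the $m$th path. Let $B$ be the union of the sets reserved so far, so that $\abs B\le4k\ell$. At most $\abs B$ kept legs meet $B$. Their tips are distinct, so by~\eqref{eq:mu} at most $8\ell\abs B$ of them have a tip $z'$ with $\mu_B(z')\ge1/4$. Together these legs exclude at most $36k\ell^2$ paths of $\cL$, including all paths chosen earlier. Choose a path $L$ that is not excluded.

The tips of its two legs are $(U^*\cup M\cup B)$-good. By $(\ast\ast)$, there is a \emph{closing route} from the tip of its out-leg to the tip of its in-leg that has at most $2\ell$ pieces and avoids $U^*\cup M\cup B$. Let $B_m$ be the union of this route and the outer parts of the two legs. Follow the projection of $L$, the tail of the out-leg, the closing route, and the tail of the in-leg. This gives an odd closed walk $C_m$. The sets $B_1,\dots,B_k$ are pairwise disjoint and avoid $U^*$.

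It remains to check that a vertex $x$ of $G$ lies on at most two of $C_1,\dots,C_k$. This is clear if $x$ is on none of the tails and closing routes that were followed, because $\cL$ is a linkage in $\widetilde G$.

Otherwise $x$ lies on a piece outside $U^*$. By (ii), no $D_i$ contains a copy of $x$. Each inner walk was lifted only once, so the number of paths of $\cL$ containing a copy of $x$ is at most the number of kept legs whose inner walk contains $x$. Charge each such leg to a piece through $x$ in its inner part. Charge each $C_m$ that contains $x$ on a tail or on its closing route to a piece through $x$ in the corresponding outer part or in that route.

No piece is charged twice. Indeed, the kept legs are pairwise disjoint, the sets $B_m$ are pairwise disjoint, closing routes avoid $M$, and no leg has $x$ on both its inner walk and its tail. As only two pieces can contain $x$, at most two of the walks $C_m$ do. Taking an odd cycle in each $C_m$ completes the proof.
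\end{proof}

\section{A near-quadratic bound for odd cycles}\label{sec:main}

The induction below is a usual way of reducing Erd\H{o}s-P\'osa problems to highly connected instances; compare~\cite{CC}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:system} and~\ref{prop:parity}, there are constants $t_0$ and $c_0>0$ such that a graph $G$ with an odd-linked set of size $t\ge t_0$ satisfies
\begin{equation}\label{eq:core}
\nu_2(G)\ge c_0\sqrt t/\log^{105}t.
\end{equation}
Let $\psi(x)=c_1\sqrt x/\log^{105}(2x)$ for $x\ge1$, where $0<c_1\le c_0/4$ is so small that $\psi(x)\le1$ for $x\le10t_0$. We show by induction on $\tau=\tau(G)\ge1$ that $\nu_2(G)\ge\psi(\tau)$. This suffices, because there is a function $f(k)=O(k^2\log^{210}k)$ with $\psi(x)\ge k$ for all $x>f(k)$.

We may assume that $\tau>10t_0$. Let $T$ be a minimum hitting set and let $X$ be a minimum cover of $\cB(T)$. As $T$ is itself a cover, $\abs X\le\tau$. If $\abs X\ge\tau/10$, then Lemma~\ref{lem:cover} and~\eqref{eq:core} give the result.

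Suppose that $\abs X<\tau/10$. Let $G_1,\dots,G_r$ be the strong components of $G-X$ that contain an odd cycle, and let $\tau_i=\tau(G_i)$. Since $X$ is a cover, each $G_i$ contains at most half of $T$, and so $1\le\tau_i\le\tau/2$. Also $\sum_i\tau_i\ge\tau-\abs X\ge0.9\tau$. By induction,
\begin{equation}\label{eq:split}
\nu_2(G)\ge\sum_i\psi(\tau_i)\ge\sum_i\frac{\sqrt2\,\tau_i}{\tau}\,\psi(\tau)\ge\psi(\tau).
\end{equation}

\medskip
(\textbf{Algorithmic part}.)
We describe a procedure that takes $G$ and a non-empty hitting set $T$, and returns either a smaller hitting set or a half-integral packing of at least $\psi(\abs T)$ odd cycles. Its running time is a computable function of $\abs T$ times a fixed polynomial in $\abs{V(G)}$. The algorithm then follows by iterative compression~\cite{RSV}: insert the vertices of $G$ one at a time, add each to the current hitting set, and call the procedure whenever this set has more than $f(k)$ vertices.

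If $G$ has no odd cycle, the procedure returns the empty hitting set. Otherwise, if $\abs T\le10t_0$, it returns one odd cycle. In the remaining case it maintains a cover $X$ of $\cB(T)$, starting with $X=T$. A strongly connected graph has an odd cycle exactly when it is not bipartite, so covers can be recognized in polynomial time.

While $\abs X\ge\abs T/10$, we run the constructions of Sections~\ref{sec:system} and~\ref{sec:parity} on $X$. They use that $X$ is odd-linked only to find linkages between subsets of $X$ and the linkage of Claim~\ref{claim:oddpaths}. If one of these linkages does not exist, a flow computation produces a separator. The proof of Lemma~\ref{lem:cover} then yields a smaller cover, and we restart with it.

If all these linkages exist, the constructions succeed. The proof of Proposition~\ref{prop:system} builds a list of closed systems, of length bounded in terms of $\abs X$, and one of them restricts to the required system. We find it by testing all sets of pieces. Every random choice ranges over a set whose size is bounded in terms of $\abs X$, so we can try all outcomes. The matrices of Theorem~\ref{thm:OTZ} have order at most $2\abs X$, and rational ones with the required spectral gap can be found by enumeration. All other steps are graph searches, maximum flows, or minimum-cost circulations. We obtain the packing promised by~\eqref{eq:core}.

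If $\abs X$ drops below $\abs T/10$, define $G_1,\dots,G_r$ as above and let $T_i=T\cap V(G_i)$. Call the procedure on $(G_i,T_i)$ repeatedly, replacing $T_i$ by each smaller hitting set found, until it returns a packing. If now $\sum_i\abs{T_i}<0.9\abs T$, then $X\cup\bigcup_iT_i$ is a hitting set smaller than $T$. Otherwise the calculation in~\eqref{eq:split} shows that the union of the packings is large enough. We make at most $\abs T$ recursive calls, each with a hitting set of size at most $\abs T/2$, which gives the stated running time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:others}]
Let $S\subseteq V(G)$. Subdivide every edge of $G$ once, and also retain each original edge whose tail is in $S$. Every odd cycle of the new graph uses a retained edge, so it corresponds to a cycle of $G$ meeting $S$. Conversely, every such cycle of $G$ corresponds to an odd cycle. Packings transfer directly, and in a hitting set each subdivision vertex can be replaced by the tail of its edge. Taking $S=V(G)$ handles all cycles. For an undirected graph, replace each edge by two opposite edges.
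\end{proof}

\section{Discussion}\label{sec:discussion}

The function in Theorem~\ref{thm:main} cannot be linear. The random construction of Erd\H{o}s~\cite{Erdos}, with a large constant average degree, gives undirected graphs on $n$ vertices that have girth $\Omega(\log n)$ and no independent set of more than $n/4$ vertices. After each edge is replaced by two opposite edges, we have $\tau\ge n/2$ and $\nu_2=O(n/\log n)$. Thus $f(k)=\Omega(k\log k)$, and a gap of about a factor $k$ remains.

Our proof loses a power of $k$ only in Proposition~\ref{prop:system}. There a typical path may meet about $s$ others, so the sampling retains only about $t/s$ paths. A version of that proposition with $t/(\log t)^{O(1)}$ pieces would answer the following question, by Proposition~\ref{prop:parity} and an adjustment of the induction.

\begin{question}
Does Theorem~\ref{thm:main} hold with $f(k)=k(\log k)^{O(1)}$?
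\end{question}

Parity enters only in Section~\ref{sec:parity}, where it matters that the double cover has two sheets. It is natural to try the same closed systems with other constraints on the length.

\begin{question}
Let $m\ge3$. Is there a polynomial half-integral Erd\H{o}s-P\'osa bound for directed cycles whose length is not divisible by $m$?
\end{question}

\end{document}
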